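\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fB}{\mathfrak B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
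\newtheorem*{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Global bifurcation of homoclinic solutions without properness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sign change of the Evans function makes homoclinic solutions bifurcate from a prescribed branch of bounded solutions to a Carath\'eodory equation. Longo, P\"otzsche and Skiba proved that they form a continuum which is unbounded or returns to this branch. They assume that all limit equations are admissible, so that in particular their bounded solutions are constant.

We show that it suffices to control one family of limit equations at each end of the time axis. These equations may even be chaotic, since only connected sets of fronts sliding to infinity must be excluded. No differentiability is needed away from the prescribed branch. For $C^1$-equations the underlying pinning condition is also necessary, if linear hyperbolic variables may be added. Without any such condition the alternative is false, even for arbitrary bounded solutions in the plane.
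\end{abstract}

\section{Introduction}
The alternative of Rabinowitz \cite{Rab} is the basic result of global bifurcation theory: a change of degree along a known branch produces a continuum of solutions which is unbounded or meets that branch again. It rests on compactness. For differential equations on the whole line compactness may be lost, because a bounded family of solutions can drift to infinity in time. This paper determines when such a drift is able to end a branch.

We consider Carath\'eodory equations
\begin{equation}\tag{$C_\lambda$}\label{cde}
\dot x=f(t,x,\lambda)
\end{equation}
in $\R^d$ with a real parameter $\lambda$ and a continuous branch of bounded entire solutions $\phi_\lambda$. The linearizations along $\phi_\lambda$ are assumed to have exponential dichotomies on both halflines. In this setting P\"otzsche and Skiba \cite{PS25} introduced a real Evans function $E$, whose sign changes yield local bifurcations of solutions homoclinic to $\phi_\lambda$. Multiparameter results of local type are found in \cite{SSW}.

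The global picture is due to Longo, P\"otzsche and Skiba \cite{LPS}. For $C^1$-equations they prove that a bifurcating continuum returns to the prescribed branch or is noncompact \cite[Thm.~5.1]{LPS}. To replace noncompactness by unboundedness, and to get an index formula for bounded continua, they assume \emph{admissibility} \cite[Thms.~5.3, 5.4]{LPS}. This requires every bounded solution of every limit equation to be constant, and these constants to form a compact, totally disconnected set. Through a criterion of Rabier \cite{Rabier}, admissibility makes the associated Fredholm operator proper. Properness is also the basis of the earlier results of Secchi and Stuart \cite{SS} on asymptotically periodic Hamiltonian systems and of \cite{PejS,PS18} on difference equations. It is obtained there by excluding homoclinic or bounded solutions of the limit equations. In the theory of traveling waves, loss of compactness is instead kept as a further alternative and described by limits of translated sequences \cite{CWW}.

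Properness is a statement about all bounded sequences, whereas the alternative concerns one connected set. Exploiting this difference, we obtain the following results.
\begin{itemize}
\item A bounded continuum which does not return must \emph{slide} at one end of the time axis. Then \emph{every} family of limit equations at that end has a whole connected set of fronts drifting to infinity (Thm.~\ref{thm:main}). Hence \emph{one} family without such a set at each end gives the Rabinowitz alternative and the index formula (Cor.~\ref{cor:one}, Thm.~\ref{thm:bounded}). This covers limit equations with horseshoes, for which properness fails. Moreover, $f$ has to be differentiable only along $\phi_\lambda$, and initial value problems need not be uniquely solvable.

\item The absence of sliding, which we call \emph{pinning}, is the exact condition. A $C^1$-equation is pinned if and only if the alternative holds for all equations obtained from it by adding linear hyperbolic variables and making changes on a compact time interval (Thm.~\ref{thm:iff}). For autonomous, periodic or almost periodic limit equations, the criterion by fronts is therefore optimal (Cor.~\ref{cor:iff}).

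\item The alternative does not hold unconditionally. In Ex.~\ref{ex:twist} the Evans function has exactly one zero, where it changes sign. Yet the nontrivial bounded solutions of the equation and of all its limit equations form a bounded set.
\end{itemize}
Several of our tools are classical: exponential weights to gain compactness, limits of continua in the sense of Whyburn (as used for solitary waves in \cite{AT}), and Artstein's limit equations \cite{Art}. A familiar instance of bounded noncompact branches is homoclinic snaking \cite{BKLSW}.

The paper is organized as follows. Sect.~\ref{sec2} fixes the hypotheses and describes the compact sets of decaying solutions. Sect.~\ref{sec3} introduces pinning and relates it to the limit equations. In Sect.~\ref{sec4} the sign of the Evans function is identified as a Leray--Schauder index. The main results follow in Sect.~\ref{sec5} and the examples in Sect.~\ref{sec6}. Three appendices collect what we need on limit equations, connectedness and degree.

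\paragraph{Notation}
We write $\R_\pm$ for the closed halflines and $|\cdot|$ for Euclidean and induced matrix norms. The range and kernel of a matrix $P$ are $R(P)$ and $N(P)$. Every statement about $t\to\infty$ has a counterpart for $t\to-\infty$, obtained by time reversal, which we use freely.

\paragraph{Function spaces}
For a closed unbounded interval $I$, the spaces $C_0(I)$ and $L_0^\infty(I)$ consist of the continuous resp.\ essentially bounded functions $I\to\R^d$ tending to $0$ as $|t|\to\infty$. They carry the norm $\|\cdot\|_\infty$. The space $W_0^{1,\infty}(I)$ consists of the Lipschitz functions $z$ with $z,\dot z\in L_0^\infty(I)$, normed by $\max\{\|z\|_\infty,\|\dot z\|_\infty\}$. Finally, $C_+$ is the space of continuous $y:\R\to\R^d$ with $y(t)\to0$ as $t\to\infty$, equipped with the metrizable topology of uniform convergence on each halfline $[\tau,\infty)$.

\section{Carath\'eodory equations}\label{sec2}
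Let $\Omega\subseteq\R^d$ be open and $\Lambda\subseteq\R$ an open interval. Solutions of \eqref{cde} are locally absolutely continuous and satisfy the equation a.e.

\begin{hypothesis}[$\mathbf{H_0}$]
The function $f:\R\times\Omega\times\Lambda\to\R^d$ is measurable in $t$. For each compact $K\subset\Omega\times\Lambda$ there are a constant $m_K$ and a modulus of continuity $\mu_K$ such that for a.a.\ $t$,
\[
|f(t,p)|\le m_K,\qquad |f(t,p)-f(t,q)|\le\mu_K(|p-q|)\qquad\text{for all }p,q\in K.
\]
\end{hypothesis}

\begin{hypothesis}[$\mathbf{H_1}$]
Each equation \eqref{cde} has an entire solution $\phi_\lambda$ with values in a compact subset of $\Omega$, and $\lambda\mapsto\phi_\lambda$ is continuous for $\|\cdot\|_\infty$. There is a continuous map $\lambda\mapsto A(\cdot,\lambda)\in L^\infty(\R,\R^{d\times d})$ such that
\[
r(t,z,\lambda):=f(t,\phi_\lambda(t)+z,\lambda)-f(t,\phi_\lambda(t),\lambda)-A(t,\lambda)z
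\]
is $o(|z|)$ as $z\to0$, uniformly for a.a.\ $t$ and for $\lambda$ in compact subsets of $\Lambda$.
\end{hypothesis}

Let $\Phi_\lambda(t,s)$ be the transition matrix of
\begin{equation}\tag{$V_\lambda$}\label{var}
\dot x=A(t,\lambda)x.
\end{equation}
An \emph{exponential dichotomy} on an interval consists of projections $P(t)$ with $\Phi_\lambda(t,s)P(s)=P(t)\Phi_\lambda(t,s)$ and of constants $M\ge1$, $\alpha>0$, such that the Green's function
\[
\Gamma(t,s):=\begin{cases}\Phi_\lambda(t,s)P(s),&s\le t,\\-\Phi_\lambda(t,s)[I_d-P(s)],&t<s\end{cases}
\]
satisfies $|\Gamma(t,s)|\le Me^{-\alpha|t-s|}$ there.

\begin{hypothesis}[$\mathbf{H_2}$]
For every $\lambda$, equation \eqref{var} has exponential dichotomies on $\R_\pm$ with projections $P_\lambda^\pm$ and Green's functions $\Gamma_\lambda^\pm$. The dimensions $d_\pm$ of $X_\lambda^+:=R(P_\lambda^+(0))$ and $X_\lambda^-:=N(P_\lambda^-(0))$ satisfy $d_++d_-=d$.
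\end{hypothesis}

These hypotheses follow from the equally named ones in \cite{LPS}, with $A(t,\lambda)=D_2f(t,\phi_\lambda(t),\lambda)$. They are assumed throughout.

We use the \emph{roughness theorem} \cite[Lecture~4, Prop.~1]{Cop}, whose proof applies to measurable coefficients. It states that a dichotomy on a halfline persists under perturbations which are small in $L^\infty$, with uniform constants and with a change of the projections that tends to $0$ with the perturbation.

\begin{lemma}[uniform dichotomies]\label{lem:ed}
The dimensions $d_\pm$ do not depend on $\lambda$, and there are continuous maps $\lambda\mapsto B_\lambda^\pm\in\R^{d\times d_\pm}$ whose columns are bases of $X_\lambda^\pm$. The projections $P_\lambda^\pm(t)$ can be chosen continuous in $\lambda$, with constants $M,\alpha$ uniform on compact subsets of $\Lambda$.
\end{lemma}
\begin{proof}
By roughness the spaces $X_\lambda^\pm$ depend continuously on $\lambda$. They form vector bundles over an interval and thus have continuous bases. Let $P$ be the orthogonal projection onto $X_\lambda^+$. Let $Q$ be the projection at $t=0$ provided by roughness, whose constants $M,\alpha$ are locally uniform in $\lambda$. Since $P-Q=Q(P-Q)(I_d-Q)$, we get
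\[
|\Phi_\lambda(t,0)(P-Q)\Phi_\lambda(0,s)|\le M^2|P-Q|e^{-\alpha(t+s)}\qquad\text{for all }s,t\ge0.
\]
Hence $P_\lambda^+(0):=P$ also defines a dichotomy with locally uniform constants.
\end{proof}

We describe solutions by their deviation from $\phi_\lambda$. A \emph{pair} on an interval $I$ is a tuple $(z,\lambda)$ such that $\phi_\lambda+z$ solves \eqref{cde} on $I$. It is \emph{trivial} if $z=0$. For $\tau\ge0$ let
\[
\cW_\tau^+\subseteq C_0([\tau,\infty))\times\Lambda,\qquad
\cW_\tau^-\subseteq C_0((-\infty,-\tau])\times\Lambda,\qquad
\cZ\subseteq C_0(\R)\times\Lambda
\]
be the metric spaces of all pairs in these products. The nontrivial elements of $\cZ$ describe the solutions \emph{homoclinic} to $\phi_\lambda$.

A set $\cA$ of pairs is \emph{confined} if one compact subset of $\Omega\times\Lambda$ contains $(\phi_\lambda(t)+z(t),\lambda)$ for all $(z,\lambda)\in\cA$ and all $t$. For $\Omega=\R^d$ and $\Lambda=\R$ this just means that $\cA$ is bounded. We say that $\cA$ \emph{decays uniformly} at $\infty$ if $\sup_{(z,\lambda)\in\cA}|z(t)|\to0$ as $t\to\infty$.

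By variation of constants, a confined pair on $[T,\infty)$, $T\ge0$, satisfies
\begin{equation}\label{LP}
z(t)=\Phi_\lambda(t,T)P_\lambda^+(T)z(T)+\int_T^\infty\Gamma_\lambda^+(t,s)r(s,z(s),\lambda)\dd s\qquad\text{for all }t\ge T.
\end{equation}

\begin{lemma}[exponential decay]\label{lem:decay}
For compact $\Lambda_0\subset\Lambda$ there are $\delta>0$, $\beta\in(0,\alpha)$ and $C\ge1$ with the following property. Every pair $(z,\lambda)$ on $[T,\infty)$ with $T\ge0$, $\lambda\in\Lambda_0$ and $\sup_{t\ge T}|z(t)|\le\delta$ satisfies
\[
|z(t)|\le Ce^{-\beta(t-T)}|z(T)|\qquad\text{for all }t\ge T.
\]
\end{lemma}
\begin{proof}
By $(H_1)$, the values of all $\phi_\lambda$, $\lambda\in\Lambda_0$, lie in a compact subset of $\Omega$. Choose $\delta$ less than its distance to $\partial\Omega$ and such that $|r(t,z,\lambda)|\le\frac{\alpha}{8M}|z|$ for $|z|\le\delta$. Put $n(s):=\sup_{t\ge s}|z(t)|$. Then \eqref{LP} with initial time $s\ge T$ gives
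\[
n(s+h)\le Me^{-\alpha h}|z(s)|+\tfrac14n(s)\qquad\text{for all }h\ge0.
\]
For $h=0$ we get $n(s)\le\frac43M|z(s)|$. For $h_0:=\alpha^{-1}\ln(4M)$ we get $n(s+h_0)\le\frac12n(s)$. The claim follows with $\beta:=h_0^{-1}\ln2$ and $C:=3M$.
\end{proof}

\begin{lemma}[compactness]\label{lem:comp}
Let $\cW$ be one of the spaces $\cW_\tau^\pm$, $\cZ$.
\begin{enumerate}[(a)]
\item A subset of $\cW$ is relatively compact if and only if it is confined and decays uniformly at the infinite ends of the time interval. Moreover, $\cW$ is locally compact.
\item The norm of $W_0^{1,\infty}$ induces the given topology on $\cW$. On the pairs with $\lambda\in\Lambda_0$ so does the norm $\sup_te^{\eta|t|}|z(t)|$, if $0<\eta<\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
By $(H_1)$ every point of $\cW$ has a confined neighborhood in which $|z(t)|\le\delta$ holds outside a fixed compact interval. Lemma~\ref{lem:decay} gives a uniform bound $C'e^{-\beta|t|}$ on this neighborhood. This proves the necessity in (a) and the claim on the weighted norm.

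By $(H_0)$, the pairs in a confined set are uniformly bounded and uniformly Lipschitz, and their uniform limits are pairs again. So the Arzel\`a--Ascoli theorem gives the sufficiency in (a), and local compactness follows. Finally, $\dot z=f(\cdot,\phi_\lambda+z,\lambda)-f(\cdot,\phi_\lambda,\lambda)$ depends continuously on $(z,\lambda)$ in $L_0^\infty$.
\end{proof}

\section{Pinning}\label{sec3}
We say that \eqref{cde} \emph{slides at $\infty$} if some $\cW_\tau^+$ contains a connected, confined set which does not decay uniformly. Otherwise \eqref{cde} is \emph{pinned at $\infty$}. Restriction to a later halfline preserves such a set, so these notions depend only on large times. The equation is \emph{pinned} if it is pinned at both $\infty$ and $-\infty$.

Pinning can be verified by means of limit equations. Let $\omega(f)$ be the set of all \emph{limit families} $(g,\psi)$, that is, of all limits of the translates $f(\cdot+t_n,\cdot,\cdot)$ and $\phi_\lambda(\cdot+t_n)$ along sequences $t_n\to\infty$ (see App.~\ref{appA}). One sequence serves for all $\lambda$, and $\omega(f)\ne\emptyset$. Sequences $t_n\to-\infty$ define $\alpha(f)$.

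A \emph{front} of $(g,\psi)\in\omega(f)$ is a tuple $(y,\lambda)\in C_+\times\Lambda$ such that $\psi_\lambda+y$ is an entire solution of $\dot x=g(t,x,\lambda)$ with values in a compact subset of $\Omega$. It is \emph{trivial} if $y=0$, and \emph{homoclinic} if also $y(t)\to0$ as $t\to-\infty$. A \emph{sliding set of fronts} is a set of fronts which
\begin{itemize}
\item is connected in $C_+\times\Lambda$ and confined (with $\psi_\lambda$ in place of $\phi_\lambda$),
\item contains a trivial front and does not decay uniformly at $\infty$.
\end{itemize}
For $\alpha(f)$ the time direction is reversed, so that fronts tend to $0$ as $t\to-\infty$.

\begin{proposition}[every limit family inherits sliding]\label{prop:inherit}
Let $\cA\subseteq\cW_\tau^+$ be connected, confined and not uniformly decaying. Then every $(g,\psi)\in\omega(f)$ has a sliding set of fronts. If $\cA$ is bounded in $L^p$ for some $p\in[1,\infty)$, then these fronts can be chosen homoclinic.
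\end{proposition}
\begin{proof}
Passing to the closure, we may assume that $\cA$ is closed in $\cW_\tau^+$; an $L^p$-bound persists by Fatou's lemma. Let the compact set $\Lambda_0$ contain the parameters occurring in $\cA$, and take $\delta,\beta,C$ from Lemma~\ref{lem:decay}. Fix $(z_0,\lambda_0)\in\cA$ and let $(g,\psi)$ be the limit along $t_n\to\infty$.

(I) \emph{The set $\cA$ crosses the level $\delta$ at every late time.} Let $T\ge\tau$ be so large that $\sup_{t\ge T}|z_0(t)|<\delta$, and put
\[
\cA_T:=\Bigl\{(z,\lambda)\in\cA:\ \sup_{t\ge T}|z(t)|\le\delta\Bigr\}.
\]
By Lemma~\ref{lem:decay} this set decays uniformly. Hence it is compact by Lemma~\ref{lem:comp} and differs from $\cA$. By $(B_2)$ in App.~\ref{appB}, the component $\cD_T$ of $(z_0,\lambda_0)$ in $\cA_T$ meets the boundary of $\cA_T$ in $\cA$. There the continuous function $\sup_{t\ge T}|z(t)|$ equals $\delta$. So, by Lemma~\ref{lem:decay}, $\cD_T$ contains a pair with $|z(T)|\ge\delta/C$.

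(II) \emph{Passage to the limit.} Fix $m\in\N$. For large $n$ let $\cF_{m,n}$ be the image of $\cD_{t_n+m}$ under the continuous map
\[
(z,\lambda)\mapsto\bigl(z(\max\{\,\cdot+t_n,\tau\}),\lambda\bigr)\in C_+\times\Lambda_0.
\]
The functions $y$ occurring in these connected sets are uniformly bounded and uniformly Lipschitz. They also satisfy $|y(t)|\le C\delta e^{-\beta(t-m)}$ for $t\ge m$. Hence all $\cF_{m,n}$ lie in one compact subset of $C_+\times\Lambda_0$. The images of $(z_0,\lambda_0)$ converge to $(0,\lambda_0)$. By $(B_3)$, the upper limit $\cF_m$ of $\cF_{m,n}$ as $n\to\infty$ is connected and contains $(0,\lambda_0)$. By (I) it contains an element with $|y(m)|\ge\delta/C$. By Lemma~\ref{lem:limit} it consists of fronts, confined by the same compact set as $\cA$.

(III) The union of all $\cF_m$ is connected, because they share $(0,\lambda_0)$. It is therefore a sliding set of fronts. If $\cA$ is bounded in $L^p$, then its fronts belong to $L^p(\R)$ by Fatou's lemma. Being Lipschitz, they tend to $0$ at both ends.
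\end{proof}

\begin{remark}\label{rem:adm}
(1) A limit family without nontrivial fronts has no sliding set. If $g$ and $\psi$ do not depend on $t$, the converse holds too: the translates of a nontrivial front $(y,\lambda)$, together with $(0,\lambda)$, form a sliding set.

(2) Under the admissibility assumption of \cite{LPS}, no limit family has a nontrivial front. Indeed, if $(y,\lambda)$ is a front, then $y$ is a bounded solution of $\dot y=g(t,\psi_\lambda(t)+y,\lambda)-g(t,\psi_\lambda(t),\lambda)$. By the step function argument in Lemma~\ref{lem:limit}, this is a limit equation in the sense of \cite{LPS}. So $y$ is constant and thus zero.
\end{remark}

The rest of this section prepares the proof that pinning is necessary. Only for this purpose do we need smoothness.

\begin{hypothesis}[$\mathbf{H_3}$]
One has $\Omega=\R^d$ and $\phi_\lambda=0$. For a.a.\ $t$ the derivative $D_2f(t,\cdot,\cdot)$ exists, and it satisfies estimates as in $(H_0)$.
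\end{hypothesis}

For $\Omega=\R^d$ the normalization $\phi_\lambda=0$ is no restriction. Given $\zeta=(z,\lambda)\in\cW_\tau^+$, let $V(\zeta)$ be the space of values at time $\tau$ of the decaying solutions to $\dot y=D_2f(t,z(t),\lambda)y$. The coefficient of this equation differs from $A(t,\lambda)$ by a function tending to $0$. By roughness it has a dichotomy on a late halfline, and hence on $[\tau,\infty)$. Moreover, $V(\zeta)$ has dimension $d_+$ and depends continuously on $\zeta$.

\begin{lemma}[charts]\label{lem:chart}
Let $(H_3)$ hold and let $L_0\in\R^{d_+\times d}$ be injective on $V(\zeta_0)$. Then $(z,\lambda,L)\mapsto(Lz(\tau),\lambda,L)$ maps a neighborhood of $(\zeta_0,L_0)$ in $\cW_\tau^+\times\R^{d_+\times d}$ homeomorphically onto an open set.
\end{lemma}
\begin{proof}
Consider $z\mapsto(\dot z-f(\cdot,z,\lambda),Lz(\tau)-c)$ as a map from $W_0^{1,\infty}([\tau,\infty))$ to $L_0^\infty([\tau,\infty))\times\R^{d_+}$, with parameters $(c,\lambda,L)$. This map and its derivative in $z$ are jointly continuous. By the dichotomy, the first component of the derivative at $(\zeta_0,L_0)$ is onto. Evaluation at $\tau$ identifies its kernel with $V(\zeta_0)$, on which $L_0$ is bijective. So the derivative is invertible, and the implicit function theorem and Lemma~\ref{lem:comp}(b) give the claim.
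\end{proof}

\begin{lemma}[sliding along a ray]\label{lem:ray}
Let $(H_3)$ hold and let \eqref{cde} slide at $\infty$. Then there are $\tau\ge1$, $\lambda^*\in\Lambda$, a continuous curve $\gamma(s)=(z_s,\ell(s))\in\cW_\tau^+$, $s\in[0,1)$, an open neighborhood $\cU$ of its graph in $\cW_\tau^+\times[0,1)$ and a $C^\infty$-map $L:[0,1)\to\R^{d_+\times d}$ such that:
\begin{enumerate}[(i)]
\item $\gamma$ is confined and has no accumulation point as $s\to1$;
\item $\ell$ and $c(s):=L(s)z_s(\tau)$ are of class $C^\infty$;
\item on $[0,\frac14]$ one has $\gamma=(0,\lambda^*)$, and $L$ is a constant matrix whose rows are a basis of $V(0,\lambda^*)$;
\item if $(z,\ell(s),s)\in\cU$ and $L(s)z(\tau)=c(s)$, then $z=z_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cA\subseteq\cW_\tau^+$ be connected, confined and not uniformly decaying, and fix $(\bar z,\lambda^*)\in\cA$.

(I) \emph{We may assume that $\cA$ is closed and contains $(0,\lambda^*)$.} Choose $\rho>0$ such that $r(t,\cdot,\lambda^*)$ has Lipschitz constant $\frac\alpha{4M}$ on the closed $\rho$-ball. Increase $\tau\ge1$ until $|\bar z|\le\frac\rho{2M}$ on $[\tau,\infty)$. For $\theta\in[0,1]$ the map
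\[
z\mapsto\theta\,\Phi_{\lambda^*}(\cdot,\tau)P_{\lambda^*}^+(\tau)\bar z(\tau)+\int_\tau^\infty\Gamma^+_{\lambda^*}(\cdot,s)r(s,z(s),\lambda^*)\dd s
\]
is a $\frac12$-contraction of the closed $\rho$-ball in $C_0([\tau,\infty))$. By \eqref{LP}, its fixed points form a path in $\cW_\tau^+$ from $(0,\lambda^*)$ to $(\bar z,\lambda^*)$. Add this path to $\cA$ and take the closure.

(II) \emph{A continuous ray.} Choose $\eps_0>0$ such that the $2\eps_0$-neighborhood of $\cA$ is confined. By Lemma~\ref{lem:chart}, the separable metric space $\cW_\tau^+$ is a topological manifold. So the closed set $\cA$ can be covered by a locally finite family of open, path-connected, relatively compact sets, each of which meets $\cA$ and has diameter less than $\eps_0$.

Join two of these sets by an edge if they intersect. The resulting graph is connected since $\cA$ is connected, and infinite since $\cA$ is not compact. Its vertices have finite degree. By K\"onig's lemma it contains an infinite simple path starting at a set that contains $(0,\lambda^*)$. Traversing these sets in order, we obtain a curve $\gamma_0:[0,1)\to\cW_\tau^+$, which we take to equal $(0,\lambda^*)$ on $[0,\frac12]$. By local finiteness it has no accumulation point as $s\to1$.

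(III) \emph{Smoothing.} We use Whitney's approximation theorem \cite[Thm.~6.21]{Lee}. It allows us to approximate a continuous map on $[0,1)$ which is constant on $[0,\frac12]$ by a smooth one, within any positive continuous tolerance and without changes on $[0,\frac14]$. Apply it to a matrix whose rows are a continuous basis of $V(\gamma_0(s))$, constant on $[0,\frac12]$. This gives a smooth $L$ such that each $L(s)$ is injective on $V(\gamma_0(s))$. Define
\[
\Pi(z,\lambda,s):=(L(s)z(\tau),\lambda,s).
\]
By Lemma~\ref{lem:chart}, every $s_0$ has a neighborhood $I$ and a radius $\eps>0$ such that $\Pi$ is injective and open on $\{(\zeta,s):s\in I,\ \dist(\zeta,\gamma_0(s))<\eps\}$. Combine these radii by a partition of unity. As $\Pi$ preserves $s$, we get a continuous function $0<\eps(s)\le\eps_0(1-s)$ such that $\Pi$ maps
\[
\cU:=\{(\zeta,s):\ \dist(\zeta,\gamma_0(s))<\eps(s)\}
\]
homeomorphically onto an open set.

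The set $\Pi(\cU)$ contains the graph of a continuous curve which equals $(0,\lambda^*)$ on $[0,\frac12]$, namely the image of the graph of $\gamma_0$. Hence it contains the graph of a smooth curve $(c,\ell)$ which equals $(0,\lambda^*)$ on $[0,\frac14]$. Define $\gamma$ by $(\gamma(s),s):=\Pi^{-1}(c(s),\ell(s),s)$. Then (ii)--(iv) hold by construction, and (i) follows from $\dist(\gamma(s),\gamma_0(s))<\eps_0(1-s)$.
\end{proof}

\section{Global Evans functions}\label{sec4}
With the bases from Lemma~\ref{lem:ed}, the global \emph{Evans function} of \cite{LPS,PS25} is
\[
E:\Lambda\to\R,\qquad E(\lambda):=\det(B_\lambda^+,B_\lambda^-).
\]
Other continuous bases change $E$ by a continuous factor without zeros. Let $\cT:=\{0\}\times\Lambda$, let $\cS$ be the closure of $\cZ\setminus\cT$ in $\cZ$, and let
\[
\fB:=\{\lambda\in\Lambda:\ (0,\lambda)\in\cS\}
\]
be the set of \emph{bifurcation values}.

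In \cite{PS25} the sign of $E$ is related to the parity of a path of Fredholm operators. Since $f$ need not be differentiable, we use the Leray--Schauder degree in a weighted space instead. Fix a compact interval $\Lambda_0\subset\Lambda$ and put $\eta:=\beta/2$. Let $Y_\pm$ consist of the continuous $z:\R_\pm\to\R^d$ with $e^{\eta|t|}z(t)\to0$ as $|t|\to\infty$, normed by $\|z\|_\eta:=\sup_te^{\eta|t|}|z(t)|$. The elements of $X:=Y_+\times Y_-\times\R^d$ are written as $\xi=(z_+,z_-,(c_+,c_-))$ with $c_\pm\in\R^{d_\pm}$.

Let $U$ be the open set of all $(\xi,\lambda)\in X\times\Lambda_0$ for which $\phi_\lambda+z_\pm$ take values in $\Omega$. On $U$ define
\[
N_\pm(t):=\int_{\R_\pm}\Gamma_\lambda^\pm(t,s)r(s,z_\pm(s),\lambda)\dd s,\qquad
G(\xi,\lambda):=\begin{pmatrix}
z_+-\Phi_\lambda(\cdot,0)B_\lambda^+c_+-N_+\\
z_--\Phi_\lambda(\cdot,0)B_\lambda^-c_--N_-\\
B_\lambda^+c_+-B_\lambda^-c_-+N_+(0)-N_-(0)
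\end{pmatrix}.
\]

\begin{lemma}[properties of $G$]\label{lem:G}\
\begin{enumerate}[(a)]
\item $G:U\to X$ is continuous, and $(\xi,\lambda)\mapsto\xi-G(\xi,\lambda)$ is locally compact.
\item Joining $z_-$ and $z_+$ maps $G^{-1}(0)$ homeomorphically onto $\{(z,\lambda)\in\cZ:\lambda\in\Lambda_0\}$.
\item If $\lambda$ is an interior point of $\Lambda_0$ with $E(\lambda)\ne0$, then $\lambda\notin\fB$, and $0$ is an isolated zero of $G(\cdot,\lambda)$ with index $(-1)^{d_-}\sgn E(\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Each point of $U$ has a bounded neighborhood on which all values $\phi_\lambda(t)+z_\pm(t)$ lie in one compact subset of $\Omega$. By $(H_0)$ and $(H_1)$, on this neighborhood
\[
|r(t,z_\pm(t),\lambda)|\le\kappa(|t|)e^{-\eta|t|}
\]
with a fixed bounded function $\kappa$ tending to $0$ at infinity. Consequently
\[
e^{\eta|t|}|N_\pm(t)|\le M\int_{\R_\pm}e^{-(\alpha-\eta)|t-s|}\kappa(|s|)\dd s\to0\qquad\text{as }|t|\to\infty.
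\]
The functions $N_\pm$ are also uniformly Lipschitz, because $\dot N_\pm=AN_\pm+r$. So they range over relatively compact subsets of $Y_\pm$. The same holds for $\Phi_\lambda(\cdot,0)B_\lambda^\pm c_\pm$, since $\eta<\alpha$. Along a convergent sequence in $U$ all these terms converge pointwise by dominated convergence, and hence in norm by compactness.

(b) At a zero of $G$, the first two components say that $(z_\pm,\lambda)$ are pairs on $\R_\pm$. The third then says $z_+(0)=z_-(0)$. Conversely, a pair $(z,\lambda)\in\cZ$ decays at the rate $\beta>\eta$. By \eqref{LP} it yields a zero of $G$, where $c_\pm$ are determined by $B_\lambda^+c_+=P_\lambda^+(0)z(0)$ and $B_\lambda^-c_-=[I_d-P_\lambda^-(0)]z(0)$. Continuity in both directions follows from Lemma~\ref{lem:comp}(b).

(c) By $(H_1)$ we have $\|N_\pm\|_\eta=o(\|z_\pm\|_\eta)$. Thus $G(\xi,\mu)=T_\mu\xi+o(\|\xi\|)$ uniformly in $\mu\in\Lambda_0$. The linear operator $T_\mu$ is block triangular, and its diagonal blocks are the identities of $Y_\pm$ and the matrix $(B_\mu^+,-B_\mu^-)$. This matrix has determinant $(-1)^{d_-}E(\mu)$. For $\mu$ near $\lambda$ the inverses $T_\mu^{-1}$ exist and are uniformly bounded, so $G$ has only trivial zeros near $(0,\lambda)$. The index is computed in App.~\ref{appC}.
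\end{proof}

As $\Lambda_0$ was arbitrary, $\fB\subseteq E^{-1}(0)$. The next proof follows the degree argument of \cite{Rab}.

\begin{proposition}[index identity]\label{prop:index}
Let $\cK$ be a compact and relatively open subset of $\cS$. Let $a_1<b_1<\dots<a_m<b_m$ be points of $\Lambda\setminus E^{-1}(0)$ such that
\[
\cK\cap\cT=\cS\cap\Bigl(\{0\}\times\bigcup_{i=1}^m[a_i,b_i]\Bigr).
\]
Then $\sum_{i=1}^m\bigl(\sgn E(b_i)-\sgn E(a_i)\bigr)=0$.
\end{proposition}
\begin{proof}
Choose $\Lambda_0=[b_0,a_{m+1}]$ with all these points and all parameters occurring in $\cK$ in its interior. Identify the part of $\cZ$ over $\Lambda_0$ with $G^{-1}(0)$.

Over $[b_i,a_{i+1}]$, $0\le i\le m$, the set $\cK$ contains no trivial pair, so it is compact and open in the zero set of $G$. The index $\nu(\lambda)$ of its section at $\lambda$ is therefore constant on this interval (App.~\ref{appC}). Moreover, $\nu(b_0)=\nu(a_{m+1})=0$.

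Over $[a_i,b_i]$ the set $\cK\cup\cT$ is compact. Its complement in the zero set is the corresponding part of $\cS\setminus\cK$, which is closed. So the index of its sections is constant as well, and Lemma~\ref{lem:G}(c) gives
\[
\nu(a_i)+(-1)^{d_-}\sgn E(a_i)=\nu(b_i)+(-1)^{d_-}\sgn E(b_i).
\]
Summation over $i$ proves the claim.
\end{proof}

\section{Global bifurcations of homoclinic solutions}\label{sec5}
By Lemma~\ref{lem:comp}(b), the components of $\cS$ are the same in $C_0(\R)\times\Lambda$ and in the space $W_0^{1,\infty}(\R)\times\Lambda$ used in \cite{LPS}.

\begin{theorem}[global bifurcation]\label{thm:main}
Let $(H_0$--$H_2)$ hold and let $\lambda_-<\lambda_+$ satisfy $E(\lambda_-)E(\lambda_+)<0$. Then there is a component $\cC$ of $\cS$ which contains a point $(0,\lambda^*)$ with $\lambda^*\in(\lambda_-,\lambda_+)$ and has at least one of the following properties:
\begin{enumerate}[(a)]
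\item $\cC$ is not confined. For $\Omega=\R^d$ and $\Lambda=\R$ this means that $\cC$ is unbounded.
\item $\cC$ contains a point $(0,\lambda_*)$ with $\lambda_*\in\fB\setminus[\lambda_-,\lambda_+]$.
\item $\cC$ is confined, but does not decay uniformly at $\infty$ or at $-\infty$. Then \eqref{cde} slides at that end, and every element of $\omega(f)$ resp.\ of $\alpha(f)$ has a sliding set of fronts.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that all components of $\cS$ meeting $\{0\}\times[\lambda_-,\lambda_+]$ are compact and violate (b). Since $\lambda_\pm\notin\fB$, they avoid the closed set $\{0\}\times(\Lambda\setminus(\lambda_-,\lambda_+))$. By $(B_1)$ each of them has a compact open neighborhood in $\cS$ avoiding this set. Finitely many of these neighborhoods cover the compact set $\cS\cap(\{0\}\times[\lambda_-,\lambda_+])$. Prop.~\ref{prop:index}, applied to their (possibly empty) union, gives $\sgn E(\lambda_-)=\sgn E(\lambda_+)$. This is a contradiction.

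Hence some component $\cC$ meeting $\{0\}\times(\lambda_-,\lambda_+)$ satisfies (b) or is not compact. Let it be noncompact and confined. As $\cC$ is closed in $\cZ$, Lemma~\ref{lem:comp} shows that it does not decay uniformly at one end, say at $\infty$. The restrictions of its elements to $\R_+$ form a connected, confined subset of $\cW_0^+$, and Prop.~\ref{prop:inherit} yields (c).
\end{proof}

In general, (a) says that $\cC$ is unbounded or comes arbitrarily close to $\partial\Omega$ or $\partial\Lambda$. We say that \emph{the Rabinowitz alternative holds} for an equation if, whenever $\lambda_-<\lambda_+$ and $E(\lambda_-)E(\lambda_+)<0$, some component of $\cS$ meeting $\{0\}\times(\lambda_-,\lambda_+)$ satisfies (a) or (b).

\begin{corollary}[one limit family suffices]\label{cor:one}
Let $(H_0$--$H_2)$ hold.
\begin{enumerate}[(i)]
\item The Rabinowitz alternative holds if \eqref{cde} is pinned. This is the case as soon as one element of $\omega(f)$ and one element of $\alpha(f)$ have no sliding set of fronts.
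\item Suppose only that one element of $\omega(f)$ and one element of $\alpha(f)$ have no sliding set of homoclinic fronts. Then the component in Thm.~\ref{thm:main} satisfies (a) or (b), or it is unbounded in $L^p(\R)$ for every $p\in[1,\infty)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Combine Thm.~\ref{thm:main} with Prop.~\ref{prop:inherit}.
\end{proof}

By Rem.~\ref{rem:adm}(2), admissible equations are pinned. So (i) contains the unboundedness result \cite[Thm.~5.3]{LPS} for $\Omega=\R^d$ and $\Lambda=\R$. Part (ii) weakens the condition used in \cite{SS}, that the periodic limit equations have no nonzero homoclinic solutions at all.

We next extend \cite[Thm.~5.4]{LPS}. Let $(J_i)$ be a family of disjoint compact intervals which is locally finite in $\Lambda$ and covers $E^{-1}(0)$. Define
\[
\pi(i):=\tfrac12\bigl(\sgn E(b_i)-\sgn E(a_i)\bigr),\qquad\cS_J:=\cS\cup\bigcup_i(\{0\}\times J_i),
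\]
where the $[a_i,b_i]$ are disjoint intervals containing $J_i$ in their interiors.

\begin{theorem}[bounded components]\label{thm:bounded}
Let $(H_0$--$H_2)$ hold and let \eqref{cde} be pinned. Then every confined component $\cC$ of $\cS_J$ is compact, the set $I(\cC):=\{i:\{0\}\times J_i\subseteq\cC\}$ is finite, and
\[
\sum_{i\in I(\cC)}\pi(i)=0.
\]
\end{theorem}
\begin{proof}
The set $\cS_J$ is closed in $\cZ$. By pinning, $\cC$ decays uniformly at both ends. So $\cC$ is compact and $I(\cC)$ is finite. The union of the segments $\{0\}\times J_i$ with $i\notin I(\cC)$ is closed and disjoint from $\cC$. By $(B_1)$ there is a compact open neighborhood $\cK'$ of $\cC$ in $\cS_J$ avoiding this union. Now apply Prop.~\ref{prop:index} to $\cK'\cap\cS$ and the intervals $[a_i,b_i]$, $i\in I(\cC)$.
\end{proof}

It remains to show that pinning is necessary. Under $(H_3)$, an \emph{extension} of \eqref{cde} is an equation for $(x,u,v)\in\R^d\times\R^k\times\R^k$, $k\ge0$, which satisfies $(H_0$--$H_3)$ and for large $|t|$ reads
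\begin{equation}\label{susp}
\dot x=f(t,x,\lambda),\qquad\dot u=-u,\qquad\dot v=v.
\end{equation}

\begin{theorem}[pinning is necessary and sufficient]\label{thm:iff}
If $(H_0$--$H_3)$ hold, then the following are equivalent:
\begin{enumerate}[(i)]
\item \eqref{cde} is pinned.
\item The Rabinowitz alternative holds for every extension of \eqref{cde}.
\end{enumerate}
If (i) fails, then there is an extension with $k=d+1$ whose Evans function has a single zero $\lambda^*$, where it changes sign, and for which the component of $(0,\lambda^*)$ is a confined open arc.
\end{theorem}
\begin{proof}
Assume (i). For decaying solutions of \eqref{susp} on a late halfline, $v$ vanishes and $u$ decays uniformly on confined sets. At $-\infty$ the roles of $u$ and $v$ are exchanged. So every extension is pinned, and Cor.~\ref{cor:one} gives (ii).

Now let (i) fail. After reversing time and interchanging $u$ and $v$ if necessary, \eqref{cde} slides at $\infty$. Take $\tau,\lambda^*,z_s,\ell,L,c,\cU$ from Lemma~\ref{lem:ray}. We construct an extension whose homoclinic solutions follow this ray.

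(I) \emph{Construction.} Choose matrices $L^\pm(\lambda)\in\R^{d_\pm\times d}$, continuous in $\lambda$, whose rows are bases of $V^\pm_\lambda:=\Phi_\lambda(\pm\tau,0)X_\lambda^\pm$, and such that $L^+(\lambda^*)=L(0)$. The functions $L(|w|)$, $c(|w|)$ and $\ell(|w|)$ are smooth on $(-1,1)$.

There is a smooth function $\rho\ge0$ on $\R$ with $\rho(0)=1$, positive precisely on $(-1,1)$, whose products with these three functions extend smoothly by zero. To obtain it, take a series of bump functions whose positivity sets cover $(-1,1)$, with coefficients so small that all derivatives of the series and of the three products converge uniformly, and normalize. Let $\chi$ be smooth with $\chi(0)=1$ and support in $(-\frac14,\frac14)$.

Put $k:=d+1$ and write $v=(q,w)\in\R^d\times\R$. Define
\[
H(x,q,w,\lambda):=\begin{pmatrix}
L^-(\lambda)x\\
\rho(w)\bigl[L(|w|)q+\chi(w)\bigl(L^+(\lambda)-L^+(\lambda^*)\bigr)q-c(|w|)\bigr]\\
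\rho(w)\,w\,\bigl[\lambda-\ell(|w|)\bigr]
\end{pmatrix}\in\R^{d_-+d_++1}=\R^k.
\]
It is smooth in $(x,q,w)$, all these derivatives are jointly continuous, and $H(0,0,0,\lambda)=0$. Choose $\sigma=\pm1$ such that the orthogonal map
\[
Q(x,u,(q,w)):=(q,(x,\sigma w),u)
\]
has determinant $1$, and write $Q=e^S$ with $S$ skew-symmetric. The equation for $y=(x,u,v)$ is \eqref{susp} for $|t|>\tau$ and
\[
\dot y=\begin{cases}(0,H(x,v,\lambda),0),&-1\le t<0,\\Sy,&0\le t<1,\\0,&\text{for all other }t\in[-\tau,\tau].\end{cases}
\]
It satisfies $(H_0$--$H_3)$, with dimensions $d_\pm+k$ in $(H_2)$.

A solution decaying at $-\infty$ has $u(-\tau)=0$, and one decaying at $\infty$ has $v(\tau)=0$. Moreover,
\begin{equation}\label{transfer}
y(-\tau)=(p,0,(q,w))\quad\Longrightarrow\quad y(\tau)=\bigl(q,(p,\sigma w),H(p,q,w,\lambda)\bigr).
\end{equation}
Thus the solutions decaying at both ends correspond to those zeros $(p,q,w,\lambda)$ of $H$ for which $p$ is the value at $-\tau$ of a pair in $\cW_\tau^-$ and $q$ is the value at $\tau$ of a pair in $\cW_\tau^+$, both with parameter $\lambda$.

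(II) \emph{The Evans function.} Up to a continuous factor without zeros, it is the determinant of the linear map which sends the unstable space at time $-\tau$, by the linearization of \eqref{transfer}, into the quotient by the stable space at time $\tau$. This map is
\[
V_\lambda^-\times\R^d\times\R\ni(p,q,w)\mapsto\bigl(q+V_\lambda^+,\ L^-(\lambda)p,\ L^+(\lambda)q,\ (\lambda-\lambda^*)w\bigr).
\]
Both $p\mapsto L^-(\lambda)p$ and $q\mapsto(q+V_\lambda^+,L^+(\lambda)q)$ are isomorphisms. So the Evans function is $\lambda-\lambda^*$ times a continuous function without zeros.

(III) \emph{The arc.} For $|w|<1$ put $p=0$, $q=z_{|w|}(\tau)$ and $\lambda=\ell(|w|)$. Since $\ell(|w|)=\lambda^*$ on the support of $\chi$, this is a zero of $H$. It defines a solution $y_w\in C_0(\R)$, which depends continuously on $w$ and vanishes only for $w=0$. Hence
\[
\cC:=\{(y_w,\ell(|w|)):\ |w|<1\}
\]
is an arc through $(0,\lambda^*)$ in the set $\cS$ of the extension. We have $|y_w(t)|\le|y_w(-\tau)|$ for $t\le\tau$, and $y_w(t)=(z_{|w|}(t),(0,\sigma w)e^{\tau-t},0)$ for $t\ge\tau$. By Lemma~\ref{lem:ray}(i), $\cC$ is therefore confined and closed in $\cS$.

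(IV) \emph{The arc is open in $\cS$.} Let $(y,\lambda)\in\cS$ be sufficiently close to the point of $\cC$ with index $w_0$, and let $(p,q,w,\lambda)$ be its zero of $H$. Then $|w|<1$, so $\rho(w)>0$. On $(-\infty,-\tau]$ the $x$-component of $y$ is small and satisfies $L^-(\lambda)p=0$. It vanishes by the counterpart of Lemma~\ref{lem:chart} at $-\infty$, so $p=0$. Let $z$ be the $x$-component on $[\tau,\infty)$. Then $(z,\lambda,|w|)\in\cU$.

If $w\ne0$, the last row of $H$ gives $\lambda=\ell(|w|)$, and the middle row then gives $L(|w|)z(\tau)=c(|w|)$. By Lemma~\ref{lem:ray}(iv) we have $z=z_{|w|}$, so $y=y_w$.

The case $w=0$ occurs only for $w_0=0$. Then $z$ is small and $L^+(\lambda)z(\tau)=0$, so $z=0$ by Lemma~\ref{lem:chart}. Thus $y=0$, and $(y,\lambda)\in\cS$ forces $\lambda=\lambda^*$ by (II). In both cases $(y,\lambda)\in\cC$.

Consequently $\cC$ is a component of $\cS$. By (II) it is the only one meeting the trivial branch, and it satisfies neither (a) nor (b).
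\end{proof}

\begin{corollary}[optimal condition on the limit equations]\label{cor:iff}
Let $(H_0$--$H_3)$ hold and let $f=g^\pm$ for $\pm t>0$, where $(g^+,0)\in\omega(f)$ and $(g^-,0)\in\alpha(f)$. These inclusions hold if $g^\pm$ are autonomous, periodic, or almost periodic uniformly on compact sets. Then the following are equivalent:
\begin{enumerate}[(i)]
\item Neither $g^+$ nor $g^-$ has a sliding set of fronts.
\item The Rabinowitz alternative holds for every equation in $\R^{d+2k}$, $k\ge0$, which satisfies $(H_0$--$H_2)$ with the zero branch and has $(g^+,-u,v)$ among its $\omega$-limit families and $(g^-,-u,v)$ among its $\alpha$-limit families.
\end{enumerate}
For autonomous $g^\pm$, condition (i) means that for every $\lambda$ the stable manifold of $0$ for $g^+$ and the unstable manifold of $0$ for $g^-$ contain no nonzero bounded entire orbit.
\end{corollary}
\begin{proof}
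Bounded entire solutions of the enlarged limit equations have $u=v=0$. So (i) implies (ii) by Cor.~\ref{cor:one}. If, say, $g^+$ has a sliding set of fronts, then its restriction to $\R_+$ shows that \eqref{cde} slides. The extension from Thm.~\ref{thm:iff} then violates (ii). The last claim is Rem.~\ref{rem:adm}(1).
\end{proof}

\begin{remark}
The equivalence in Thm.~\ref{thm:iff} is false if only $k=0$ is allowed. The equation $\dot x=x^3-x$ slides at $\infty$, but Evans functions of scalar equations have no zeros. We do not determine the least possible $k$, nor an exact criterion in a fixed dimension.
\end{remark}

\section{Illustrations}\label{sec6}
Throughout, $\Omega=\R^d$, $\Lambda=\R$ and $\phi_\lambda=0$. The first example shows that no choice of topology and no passage to a larger class of bounded solutions can give an unconditional alternative. It uses a twisted stable bundle, as in Pejsachowicz \cite{Pej}.

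\begin{example}[failure of the alternative]\label{ex:twist}
Let
\[
A_0:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
B(\lambda):=\frac2{1+\lambda^2}\begin{pmatrix}-1&\lambda\\\lambda&1\end{pmatrix},\quad
W(x,\lambda):=\tfrac12e^{-|x|^2}\langle B(\lambda)x,x\rangle,
\]
and consider the planar equation
\[
\dot x=\begin{cases}A_0x,&t<0,\\A_0x+\nabla_xW(x,\lambda),&t\ge0.\end{cases}
\]
Both pieces are real-analytic gradient fields, and the right-hand side and its $x$-derivative are globally Lipschitz in $(x,\lambda)$. The matrix $A_0+B(\lambda)$ has the eigenvalues $1$ and $-1$, with eigenvectors $(\lambda,1)$ and $(-1,\lambda)$. So the hypotheses $(H_0$--$H_2)$ hold, also in the form of \cite{LPS}, and
\[
E(\lambda)=\det\begin{pmatrix}-1&1\\\lambda&0\end{pmatrix}=-\lambda.
\]
With $b:=|B(\lambda)|=2/\sqrt{1+\lambda^2}$ we have
\[
|\nabla_xW(x,\lambda)|\le b\,|x|(1+|x|^2)e^{-|x|^2}\le b\min\{1,|x|\}.
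\]
A bounded entire solution of $\dot x=A_0x+h(t)$ satisfies $\|x\|_\infty\le\sqrt2\|h\|_\infty$. Hence every bounded entire solution of our equation, or of one of its two limit equations, obeys $\|x\|_\infty\le\sqrt2\,b\min\{1,\|x\|_\infty\}$. If $x\ne0$, it follows that
\[
\|x\|_\infty\le2\sqrt2\qquad\text{and}\qquad\lambda^2\le7.
\]
All nontrivial bounded solutions thus form a bounded set, although $E$ changes sign at its only zero.
\end{example}

\begin{example}[the direction of a connection matters]
For $t<0$ let
\[
\dot x_1=-x_1+2\lambda x_2-4x_2^3,\qquad\dot x_2=x_2.
\]
The solutions bounded on $\R_-$ are those with $x(0)=(\lambda\xi-\xi^3,\xi)$, $\xi\in\R$, and this limit equation has no nontrivial front. For $t\ge0$ we compare two choices. In both, $E(\lambda)=-\lambda$, and the limit equation has heteroclinic orbits, so it is not admissible.

(1) For $\dot x_1=x_1$, $\dot x_2=x_2^3-x_2$, the heteroclinic orbits end at $0$ and are fronts. The bifurcating component is the bounded arc given by $x(0)=(0,\xi)$, $\lambda=\xi^2$, $|\xi|<1$. This is alternative (c).

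(2) For $\dot x_1=x_1-x_1^3$, $\dot x_2=-x_2$, they start at $0$, and there is no nontrivial front. By Cor.~\ref{cor:one} the component is unbounded. Indeed, it is given by $\lambda=\xi^2$, $\xi\in\R$.
\end{example}

\begin{example}[intermittent nonlinearities]
Let $f(t,x,\lambda)=A(t,\lambda)x+r(t,x,\lambda)$ satisfy $(H_0$--$H_2)$. Suppose that $r$ vanishes identically on arbitrarily long time intervals, both in $\R_+$ and in $\R_-$. Along a subsequence of the midpoints $t_n\to\infty$ of such intervals we obtain a linear limit family.

For fixed $\lambda$, the matrices $\Phi_\lambda(t+t_n,s+t_n)$ converge to its transition matrices by Lemma~\ref{lem:limit}, and a subsequence of $P_\lambda^+(t_n)$ converges. The dichotomy estimates pass to the limit and then hold on all of $\R$. So this family has no nontrivial bounded solution, and the same argument applies at $-\infty$. The Rabinowitz alternative therefore holds, whatever $r$ does at the remaining times.
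\end{example}

\begin{example}[chaotic limit equations]
Consider the $2$-periodic planar equation
\begin{equation}\label{henon}
\dot x=\begin{cases}(0,\,16x_1(1-x_1)),&t\in[2j,2j+1),\\(x_2,\,0),&t\in[2j+1,2j+2),\end{cases}\qquad j\in\Z.
\end{equation}
Let \eqref{cde} arise from it by adding $(0,-\lambda x_1)$ for $t\in[0,1)$. Then \eqref{henon} is a limit family at both ends. Its entire solutions correspond, via $a_j:=x_1(2j)$ and $x_2(2j)=a_j-a_{j-1}$, to the solutions of the H\'enon recursion
\[
(\Delta a)_j:=a_{j+1}-2a_j+a_{j-1}=16a_j(1-a_j).
\]
The linearization at $0$ has the multipliers $\mu^{\pm1}$ with $\mu=9-4\sqrt5$. So $(H_2)$ holds, with $X_\lambda^+=\R(1,\mu-17+\lambda)$ and $X_\lambda^-=\R(1,1-\mu)$, and $E(\lambda)=8\sqrt5-\lambda$.

\emph{Properness fails.} We use the anti-integrable argument of \cite{AA}. For $\sigma\in\{0,1\}^{\Z}$ the map
\[
a\mapsto\Bigl(\tfrac12+(2\sigma_j-1)\sqrt{\tfrac14-\tfrac1{16}(\Delta a)_j}\Bigr)_{j\in\Z}
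\]
is a $\frac12$-contraction of $\{a:\|a-\sigma\|_\infty\le\frac14\}$, on which $|(\Delta a)_j|\le3$. Its fixed point solves the recursion. For finitely supported $\sigma$ the map preserves null sequences, so \eqref{henon} has infinitely many homoclinic solutions $x\neq0$. The translates $x(\cdot-2n)$ of one of them solve \eqref{cde} up to an error tending to $0$, but have no convergent subsequence. Hence the operator of \cite{LPS} is not proper on closed bounded sets for any $\lambda$.

\emph{The equation is pinned.} Let $a$ be a bounded solution of the recursion and $m:=\|a\|_\infty$. Then $16m(m-1)\le4m$, so $m\le\frac54$. The value $a_j=\frac12$ would require $a_{j+1}+a_{j-1}=5$ and is thus impossible. On a connected set of fronts containing a trivial one, all $a_j$ therefore stay below $\frac12$. But then $8|a_j|\le|(\Delta a)_j|\le4m$ for all $j$, and so $m=0$. Hence there is no sliding set of fronts.

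By Cor.~\ref{cor:one}, an unbounded continuum of homoclinic solutions bifurcates at $\lambda^*=8\sqrt5$. This remains true if any term of order $o(|x|)$ which respects $(H_0$--$H_1)$ is added on a compact time interval.
\end{example}

\appendix
\section*{Appendices}
We recall the tools used above. The first appendix adapts the limit equations of \cite{Art} to parameter-dependent right-hand sides.

\section{Limit equations}\label{appA}
We call $(g,\psi)$ the \emph{limit family} along $t_n\to\infty$ if $g$ satisfies $(H_0)$ and, for all $(x,\lambda)\in\Omega\times\Lambda$,
\[
f(\cdot+t_n,x,\lambda)\to g(\cdot,x,\lambda)\ \text{ weakly$^*$ in }L^\infty(\R),\qquad
\phi_\lambda(\cdot+t_n)\to\psi_\lambda\ \text{ locally uniformly.}
\]

\begin{lemma}
Every sequence $t_n\to\infty$ has a subsequence along which a limit family exists.
\end{lemma}
\begin{proof}
Let $D\subset\Omega\times\Lambda$ be countable and dense. By a diagonal argument, along a subsequence the weak$^*$ limits $g(\cdot,p)$ exist for all $p\in D$. Exhaust $\Omega\times\Lambda$ by countably many compact sets $K$ which are the closures of their interiors. For $t$ outside one null set, the limits inherit the estimates of $(H_0)$ on each $D\cap K$. So $g(t,\cdot)$ extends continuously to $\Omega\times\Lambda$, and equicontinuity gives the convergence at every $p$. The functions $(t,\lambda)\mapsto\phi_\lambda(t+t_n)$ are locally bounded and equicontinuous, so a further subsequence converges locally uniformly.
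\end{proof}

\begin{lemma}\label{lem:limit}
Let $(g,\psi)$ be the limit family along $t_n$. Let $(z_n,\lambda_n)$ be pairs on $[\tau,\infty)$ confined by a compact set $K$, such that $\lambda_n\to\lambda$ and $z_n(\cdot+t_n)\to y$ locally uniformly. Then $x:=\psi_\lambda+y$ solves $\dot x=g(t,x,\lambda)$ on $\R$, and $(x(t),\lambda)\in K$ for all $t$.
\end{lemma}
\begin{proof}
By $(H_1)$ the solutions $x_n:=(\phi_{\lambda_n}+z_n)(\cdot+t_n)$ converge locally uniformly to $x$, which gives the inclusion. On $[a,b]$, approximate $x$ within $\eps$ by a step function $\hat x$ with values in $x([a,b])$. Weak$^*$ convergence yields
\[
\int_a^bf(t+t_n,\hat x(t),\lambda)\dd t\to\int_a^bg(t,\hat x(t),\lambda)\dd t.
\]
Let $\mu_K$ be a common modulus for $f$ and $g$. Replace $(\hat x,\lambda)$ by $(x_n,\lambda_n)$ on the left and by $(x,\lambda)$ on the right. The total error is at most $2(b-a)\mu_K(\eps)+o(1)$. Hence $x(b)-x(a)=\int_a^bg(t,x(t),\lambda)\dd t$.
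\end{proof}

The same argument applies if the intervals $[\tau,\infty)$ are replaced by intervals $[t_n-l_n,t_n+l_n]$ with $l_n\to\infty$, or by one fixed compact interval shifted by $t_n$.

\section{Compactness and connectedness}\label{appB}
We use three standard facts; see \cite[Ch.~I]{Why} and \cite[Thm.~6.1.23]{Eng}.
\begin{itemize}
\item[$(B_1)$] In a locally compact metric space, every neighborhood of a compact component contains a compact open neighborhood of it.
\item[$(B_2)$] If $D$ is a compact proper subset of a connected metric space, then every component of $D$ meets the boundary of $D$.
\item[$(B_3)$] Let $D_n$ be connected subsets of a compact metric space, and suppose that some sequence $p_n\in D_n$ converges. Then the \emph{upper limit}, which consists of all accumulation points of sequences $q_n\in D_n$, is compact and connected.
\end{itemize}

\section{The Leray--Schauder index}\label{appC}
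Let $X$ be a Banach space, $I$ a compact interval and $U\subseteq X\times I$ open. Let $G:U\to X$ be continuous and such that $(\xi,\lambda)\mapsto\xi-G(\xi,\lambda)$ is locally compact. Suppose $Z$ is compact and relatively open in $G^{-1}(0)$. Then each section $Z_\lambda$ has a bounded open neighborhood on whose closure $G(\cdot,\lambda)$ is a compact perturbation of the identity without further zeros. The Leray--Schauder degree on this neighborhood is the \emph{index} $\ind Z_\lambda$. It has the following properties (see \cite{GD}):
\begin{itemize}
\item It vanishes for the empty set and is additive on disjoint unions.
\item It does not depend on $\lambda\in I$ (generalized homotopy invariance).
\item A zero at which $G(\cdot,\lambda)$ has an invertible derivative $T$ is isolated and has the same index as the zero of $T$.
\end{itemize}
Suppose that such a $T$ is block triangular, with identities and one invertible matrix $D$ on the diagonal and with off-diagonal blocks of finite rank. Contracting these blocks to $0$ shows that the index is $\sgn\det D$.

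\end{document}
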